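\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Finite-order meromorphic solutions of a delay Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of sufficiently many finite-order meromorphic solutions has been proposed as the analogue of the Painlev\'e property for equations containing shifts. For delay differential equations this criterion has mainly been used to obtain necessary conditions. In this paper we show that the delay Painlev\'e equation of Quispel, Capel and Sahadevan satisfies it for all non-zero values of its parameters: any finite part of the initial data is attained by a meromorphic solution of order at most three. We then show that the generic solution in our family satisfies no further algebraic differential-difference equation with integer shifts, describe its zeros and poles, and prove the converse of a theorem of Halburd and Korhonen.
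\end{abstract}

\maketitle

\section{Introduction}

The solutions of the first Painlev\'e equation are meromorphic functions of finite order \cite{gls}. Ablowitz, Halburd and Herbst \cite{ahh} proposed that a difference equation should be regarded as being of Painlev\'e type if it has sufficiently many solutions of this kind, and this requirement does single out the difference Painlev\'e equations \cite{hk07}. Halburd and Korhonen \cite{hk14} extended the underlying value distribution theory to operators that combine shifts with derivatives. Their motivating example was the equation
\begin{equation}\label{qcs}
\alpha f(z)+\beta f'(z)=f(z)\left[f(z+1)-f(z-1)\right]
\end{equation}
of Quispel, Capel and Sahadevan \cite{qcs}, a similarity reduction of the Kac--van Moerbeke lattice which has a Lax pair and a continuum limit to the first Painlev\'e equation. They later proved that if \eqref{qcs}, with rational coefficients, has a slowly growing transcendental solution with enough zeros, then its coefficients are constant \cite{hk17}. This leaves the question whether the constant coefficient equation has such solutions.

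In this paper we answer this question for all constants with $\alpha\beta\neq0$. The equation determines the germs of $f$ at all integers from the germs at $0$ and $1$, so the numbers $f^{(k)}(0)$ and $f^{(k)}(1)$, $k\geq0$, play the role of initial data. We show that any finite number of them can be prescribed for a solution that is meromorphic in the plane and satisfies $T(r,f)=O(r^3)$ (Theorem~\ref{jets}). These solutions belong to a family parametrised by two entire functions, which also contains a transcendental solution of order at most two (Theorem~\ref{exist}). For a generic member of the family the functions $z$, $f^{(k)}(z)$, $f^{(k)}(z+1)$ are algebraically independent, all zeros and poles are simple, and the order and lower order lie between two and three (Section~\ref{generic}). It follows that the necessary condition of \cite{hk17} is also sufficient (Corollary~\ref{iff}).

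As far as we know, the only non-zero finite-order solutions previously recorded for $\alpha\beta\neq0$ are the exponentials $Ce^{-\alpha z/\beta}$, which occur when $\alpha/\beta\in\pi i\Z$ \cite{hk17}. Entire solutions were studied in \cite{zh}, and further necessary conditions were found in \cite{kl}. Elliptic or soliton-type solutions are known for degenerate cases of delay Painlev\'e equations, such as $\alpha=0$ in \eqref{qcs} \cite{berntson17,berntson18}. Other evidence of integrability comes from singularity confinement \cite{grm,stokes} and algebraic entropy \cite{viallet}. A different delay analogue of the first Painlev\'e equation is studied in \cite{gsv}.

Our approach descends from the Riemann--Hilbert proofs of the Painlev\'e property by Miwa \cite{miwa} and Malgrange \cite{malgrange}; see also \cite{fikn}. In the present case the Stokes multipliers are functions, periodic along the similarity variable. We choose them so that they decay in a suitable frame along spirals into the origin, estimate the growth by a Fredholm determinant, and use their high Fourier modes to adjust the initial data one at a time. We use the standard notation of Nevanlinna theory \cite{hayman}, with $S(r,f)=o(T(r,f))$ outside a set of finite logarithmic measure.

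\section{A growth estimate for families of gluing problems}\label{gluing}

We measure distances in $\C^*$ in the metric $|d\lambda|/|\lambda|$ and write $V^\delta$ for the open $\delta$-neighbourhood of $V$. Fix $\delta>0$, a finite partition of $\C^*$ into Borel sets $V_j$, and open sets $U_j\supset V_j^{3\delta}$.

\begin{definition}
A gluing problem is a collection of holomorphic maps $g_{ij}:U_i\cap U_j\to SL_2(\C)$ such that $g_{ij}g_{jk}=g_{ik}$ and
\begin{equation}\label{decay}
\|g_{ij}(\lambda)-I\|\leq C_N\min(|\lambda|^3,|\lambda|^{-N})\qquad\text{for all }N\geq 0.
\end{equation}
A section over an open set $O\subset\C\cup\{\infty\}$ is a collection of holomorphic row vectors $v_j$ on $O\cap U_j$ which satisfy $v_j=v_ig_{ij}$ and are bounded near those of the points $0$, $\infty$ that lie in $O$. The sheaf of sections is denoted by $\E$. In a holomorphic family, the $g_{ij}$ depend holomorphically on a point $t$ of a complex Banach space, and \eqref{decay} holds uniformly for bounded $t$.
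\end{definition}

Since the $g_{ij}$ are bounded, a section given only on the sets $V_j^{\delta'}$, where $0<\delta'\le\delta$, extends to the sets $U_j$. Choose smooth functions $0\leq\psi_j\leq1$, equal to $1$ on $V_j^\delta$, supported in $V_j^{2\delta}$, and with gradients $O(1/|\lambda|)$. We will use the partition of unity $\chi_j=\psi_j/\sum_i\psi_i$ and the right inverse of $\bar\partial$ given by
$$
\Ca F(\lambda)=\frac1\pi\iint\frac{F(\mu)}{\lambda-\mu}\,dA(\mu).
$$
The following lemma is a version of a standard result of Malgrange and Sibuya.

\begin{lemma}\label{bundle}
The sheaf $\E$ is a vector bundle of rank two and degree zero on the sphere. A section near $0$ satisfies $v_j=v(0)+O(\lambda)$, and a section near $\infty$ has an asymptotic expansion in powers of $1/\lambda$. Both $v(0)$ and the expansion are independent of $j$. If $\E$ is trivial, there is a unique matrix $Y$ whose rows are global sections and
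\begin{equation}\label{expansion}
Y\sim I+Y_1\lambda^{-1}+Y_2\lambda^{-2}+\cdots,\qquad\lambda\to\infty,
\end{equation}
and $\det Y=1$. In a holomorphic family the set of $t$ for which $\E$ is trivial is open. On this set $Y$, $Y(0)$ and the $Y_k$ are holomorphic in $t$, and the estimates at $0$ and $\infty$ are locally uniform.
\end{lemma}

\begin{proof}
The matrices $P_i=\sum_j\chi_jg_{ji}$ satisfy $P_k=P_ig_{ik}$. Near $0$ and $\infty$ they are invertible, and $W=-(\bar\partial P_i)P_i^{-1}$ does not depend on $i$. Since $\sum_j\bar\partial\chi_j=0$, the matrix $W$ is $O(|\lambda|^2)$ at $0$ and rapidly decreasing at $\infty$. If $O$ is a small neighbourhood of either point, the equation $X=I+\Ca(1_OXW)$ is solved by a Neumann series in the supremum norm, with $X$ close to $I$. The matrices $XP_i$ are holomorphic. For any section $v$ over $O$, the vector $v_i(XP_i)^{-1}$ is independent of $i$ and has a removable singularity. Hence the rows of $XP_i$ form a local basis of $\E$. The integral equation gives $X=X(0)+O(\lambda)$ at $0$ and an asymptotic expansion at $\infty$. The determinant bundle is trivial because $\det g_{ij}=1$. The assertions about a single problem follow.

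Suppose that $\E$ is trivial at $t_0$, with matrix $Y^0$. The gluing problem $Y^0_ig_{ij}(t)(Y_j^0)^{-1}$ satisfies \eqref{decay} with constants tending to zero as $t\to t_0$. For $t$ near $t_0$ the construction above applies to it with $O$ the whole sphere, and $Y=XP_iY^0_i$ has the stated properties.
\end{proof}

By the Birkhoff--Grothendieck theorem, $\E\cong\mathcal O(d)\oplus\mathcal O(-d)$ for some $d\geq0$. Thus $\E$ is trivial if and only if no non-zero global section vanishes at $\infty$, and also if and only if some global section has no zeros. If $d\geq1$, there is a global section whose only zero is one of order $d$ at $\infty$.

\begin{theorem}\label{growth}
Consider a holomorphic family with parameter $t\in\C$ which is trivial at some point $t_0$. Let
$$
M_n(r)=e^{2|n|}\max_{i,j}\,\sup\left\{\|g_{ij}(t,\lambda)-I\|:|t|\leq r,\ e^n\leq|\lambda|\leq e^{n+1}\right\}
$$
and
$$
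\Phi(r)=1+\sum_{n\in\Z}\log(1+M_n(r))\log(e+M_n(r)).
$$
Then the family is trivial outside a discrete subset of $\C$, and the entries of $Y(0)$ and $Y_1$ extend to meromorphic functions of $t$ with characteristic $O(\Phi(r))$.
\end{theorem}

\begin{proof}
For each $k$ the functions $\chi_j^k=\delta_{jk}\psi_k+(1-\psi_k)\chi_j$ form a partition of unity with $\chi_k^k=1$ on $V_k^\delta$. Define $W_k=\sum_j(\bar\partial\chi_j^k)(g_{ij}-I)$ on $V_i$, so that $W_k=0$ on $V_k^\delta$. We identify a global section with the function $v$ equal to $v_i$ on $V_i$. Then $\bar\partial\sum_j\chi_j^kv_j=vW_k$, and Liouville's theorem gives
\begin{equation}\label{cauchy}
\sum_j\chi_j^kv_j=v(\infty)+\Ca(vW_k).
\end{equation}
Therefore $(I-K(t))v=v(\infty)$, where $K(t)v=\Ca(vW_k)$ on $V_k$. We let $K(t)$ act on the Hilbert space of row vectors that are square integrable for the finite measure $e^{-|\log|\lambda||}|\lambda|^{-2}dA$.

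Let $|t|\leq r$. Divide $\{e^n\leq|\mu|<e^{n+1}\}\setminus V_k^\delta$ into a bounded number of cells $Q$, with points $\mu_Q\in Q$, so that $|\mu-\mu_Q|\leq\frac12|\lambda-\mu_Q|$ for $\mu\in Q$ and $\lambda\in V_k$. Substitute
$$
\frac1{\lambda-\mu}=\sum_{l\geq0}\frac{(\mu-\mu_Q)^l}{(\lambda-\mu_Q)^{l+1}}.
$$
This writes $K(t)$ as a sum of rank one operators $K_\nu(t)$, each entire in $t$. There are boundedly many for each pair $(n,l)$, and their norms are $O(2^{-l}M_n(r))$. Hence $K(t)$ is an entire family of trace class operators, and
\begin{equation}\label{nuclear}
\sum_\nu\log(1+\|K_\nu(t)\|)=O(\Phi(r)).
\end{equation}
For any absolutely convergent sum of rank one operators, expansion in exterior powers and Hadamard's inequality give
\begin{equation}\label{hadamard}
\Big|\det\Big(I-\sum K_\nu\Big)\Big|\leq\prod(1+\|K_\nu\|).
\end{equation}

The kernel of $I-K(t)$ may contain functions that are not sections, so we modify the operator. For any $v$ in the Hilbert space, $\Ca(vW_k)$ is bounded and holomorphic on $V_k^{\delta/2}$ and tends to zero at $\infty$. Consider the functionals given by the components of
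\begin{equation}\label{defect}
\Ca(vW_j)(\lambda)-\Ca(vW_i)(\lambda)\,g_{ij}(t,\lambda),\qquad\lambda\in V_i^{\delta/2}\cap V_j^{\delta/2}.
\end{equation}
If $t=t_0$ and they all vanish on some $v\in\ker(I-K(t_0))$, then $v$ is a global section vanishing at $\infty$, and so $v=0$. We can therefore choose finitely many of them, $\ell_1(t),\ldots,\ell_d(t)$, which at $t_0$ form a basis of the dual of this kernel. Let $w_1,\ldots,w_d$ span a complement of the range of $I-K(t_0)$, and put
$$
F(t)v=(I-K(t))v+\sum_{i=1}^d\ell_i(t)(v)\,w_i.
$$
Then $F(t_0)$ is injective, so $\det F(t)\not\equiv0$. On a global section, \eqref{defect} equals $v(\infty)(g_{ij}(t,\lambda)-I)$. Hence global sections satisfy $F(t)v=b(t)$, where $b(t)$ is entire in $t$ and depends linearly on $v(\infty)$ alone. In particular $\E$ is trivial wherever $\det F(t)\neq0$.

By \eqref{cauchy}, each entry of $Y(0)-I$ or $Y_1$ has the form $\ell(t)(v)$, where $v$ is a row of $Y$ and $\ell(t)$ is an entire family of functionals. By Cramer's rule,
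$$
1+\ell(t)(v)=\frac{\det\big(F(t)+\ell(t)(\cdot)\,b(t)\big)}{\det F(t)}.
$$
The norms of $\ell(t)$, $\ell_i(t)$ and $b(t)$ are $O(1+\sum_nM_n(r))=O(e^{\Phi(r)})$. By \eqref{nuclear} and \eqref{hadamard}, both determinants are entire functions bounded by $e^{O(\Phi(r))}$ in $|t|\leq r$. The assertion follows.
\end{proof}

\section{The delay Painlev\'e equation}\label{construction}

We will now apply Theorem \ref{growth} to a family that produces solutions of \eqref{qcs}. Let $\alpha\beta\neq0$, and write $\ov f(z)=f(z+1)$ and $\un f(z)=f(z-1)$. Replacing $f$ by $\beta f$ turns \eqref{qcs} into
\begin{equation}\label{main}
f'+\gamma f=f(\ov f-\un f),\qquad\gamma=\alpha/\beta.
\end{equation}
The substitution $z\mapsto-z$ changes the sign of $\gamma$. We may therefore assume that
$$
\kappa:=2\pi i/\gamma=|\kappa|e^{i\phi},\qquad-\pi/2<\phi\leq\pi/2.
$$

Let $\lambda=e^s$ and $\lambda^{1/2}=e^{s/2}$, and for a function of $s$ write $a^\pm(s)=a(s\pm\pi i)$. Put
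$$
y=e^{\pi iz+\kappa s/2},\qquad x=y^2,\qquad\omega=e^{\pi i\kappa/2},\qquad\theta=\frac\lambda2+\frac{zs}2+\frac{s^2}{4\gamma}.
$$
Then $y^\pm=\omega^{\pm1}y$ and $e^{\theta^+-\theta^-}=y$. In the $s$-plane we use the coordinates $u=\re s$ and $\eta=\im s+\min(u,0)\sin\phi$, and the bent strips
$$
S_1=\{-\pi/4<\eta<5\pi/4\},\qquad S_2=\{-5\pi/4<\eta<\pi/4\}.
$$
Since $\cos\phi+\sin^2\phi\geq1$, we have
\begin{equation}\label{ysmall}
|y|\leq Ce^{\pi|z|}|\lambda|^{|\kappa|/2}\qquad\text{for }s\in S_1\cup S_2,\ u\leq1.
\end{equation}
Fix an integer $m_0$ with $(m_0-\frac12)|\kappa|\geq4$. Let $\B$ be the separable Banach space of pairs $\sigma=(\sigma_1,\sigma_2)$ of power series $\sum_{m\geq m_0}c_mx^m$, each with finite norm $\sum|c_m|\exp(e^m)$. For $L\geq3$,
\begin{equation}\label{sigmabound}
|\sigma_j(x)|\leq\|\sigma\|\,|x|^{m_0}e^{L\log L}\qquad\text{if }|x|\leq e^L.
\end{equation}

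Given $(z,\sigma)\in\C\times\B$, consider pairs of functions $a(s)$, $b(s)$, holomorphic in $S_1\cup S_2$, which satisfy
\begin{equation}\label{relations}
\begin{split}
ya^+-a^-&=(1+\sigma_1(x))\,b,\\
b^++\omega yb^-&=(x-1+\sigma_2(x))\,a
\end{split}
\end{equation}
in $S_1\cap S_2$. These relations are modelled on the connection formulas for parabolic cylinder functions. When $\sigma=0$ they say that $a$ is a single-valued function of $\lambda^{1/2}$.

Let $\Lambda=e^{-\theta^+-s/2}/(2i)$, so that $\Lambda^-=\frac12e^{-\theta-s/2}=-\omega y\Lambda^+$. Define
\begin{align*}
(A,B)&=(e^\theta a,\ \Lambda^-b^-),&a^*&=\omega^{-1}ya-b^-&&\text{on }S_1,\\
(A,B)&=(e^\theta a,\ \Lambda^+b^+),&a^*&=(a+b^+)/(\omega y)&&\text{on }S_2,
\end{align*}
and on each strip write $a=a_0+\lambda^{1/2}a_1$ and $a^*=a_0-\lambda^{1/2}a_1$. We call $(A,B)$ the \emph{outer vector} and $(a_0,a_1)$ the \emph{inner vector}. We cover $\C^*$ by four sets: the images of $S_j\cap\{u>-1\}$, on which we use the outer vectors, and the images of $S_j\cap\{u<1\}$, on which we use the inner vectors. The associated partition is cut out by $u=0$, $\eta=0$ and $\eta=\pi$. Let us compute the transition matrices.

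On each strip, the matrix taking the inner vector to the outer vector has determinant $2\lambda^{1/2}e^\theta\Lambda^-=1$ and does not depend on $\sigma$. Now let $s\in S_1\cap S_2$. By \eqref{relations}, passing from $s-\pi i\in S_2$ to $s+\pi i\in S_1$ multiplies the outer vector by $I+w_1E_{21}$, and passing from $s\in S_1$ to $s\in S_2$ multiplies it by $I+w_2E_{12}$. Here the $E_{ij}$ are the matrix units and
\begin{equation}\label{weights}
\begin{split}
w_1&=(1+\sigma_1(x))\,e^{\theta^-}/\Lambda=(1+\sigma_1(x))\,e^{-\lambda+Q_1},\\
w_2&=(x-1+\sigma_2(x))\,\Lambda^+e^{-\theta}=(x-1+\sigma_2(x))\,e^{-\lambda+Q_2},
\end{split}
\end{equation}
where $Q_1$ and $Q_2$ are linear combinations of $s^2$, $zs$, $s$, $z$ and $1$. In the first passage $\lambda^{1/2}$ changes sign, and
$$
(a,a^*)(s+\pi i)-(a^*,a)(s-\pi i)=\sigma_1(x)\,b\,(y^{-1},1),
$$
where $b=ya^*(s-\pi i)-a(s-\pi i)$. In the second passage $a$ is unchanged and $a^*$ increases by $\sigma_2(x)a/(\omega y)$. So the transition matrices between inner vectors are
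\begin{equation}\label{inner}
I+O\left(|\sigma_j(x)|\,(|y|+|y|^{-1})\,|\lambda|^{-1/2}\right).
\end{equation}
We have $\re\lambda\geq|\lambda|/\sqrt2$ on $S_1\cap S_2\cap\{u\geq0\}$. Together with \eqref{ysmall}, \eqref{sigmabound} and the choice of $m_0$, this shows that \eqref{decay} holds. We obtain a holomorphic family $\E_{z,\sigma}$ over $\C\times\B$.

Let $\Theta=\Theta_\sigma$ be the set of $z$ for which $\E_{z,\sigma}$ is not trivial. For $z\notin\Theta$ let $\xi=(\xi_1,\xi_2)^T\neq0$ be the first column of $Y(0)$, and put
$$
p=(Y_1)_{12},\qquad q=(Y_1)_{21},\qquad\rho=\xi_1/\xi_2.
$$

\begin{theorem}\label{exist}
For every $\sigma\in\B$ the set $\Theta_\sigma$ is discrete, and $f_\sigma=\gamma p/\rho$ is a transcendental meromorphic solution of \eqref{main} in $\C$ with
$$
T(r,f_\sigma)=O(r^3\log^3r).
$$
If $\sigma_1$ and $\sigma_2$ are polynomials then $T(r,f_\sigma)=O(r^3)$, and if $\sigma=0$ then $T(r,f_\sigma)=O(r^2\log^3r)$.
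\end{theorem}

\begin{proof}
We omit $\sigma$ from the notation. The relations \eqref{relations} are the same at $z$ and $z+2$. This identifies $\E_z$ with $\E_{z+2}$ over $\C$. The inner vector is unchanged, while
\begin{equation}\label{shift2}
(A,B)\mapsto(\lambda A,\lambda^{-1}B).
\end{equation}
If $z\in\Theta$, take a section of $\E_z$ with no zeros in $\C$ and with leading term $\lambda^{-d}(c_1,c_2)\neq0$ at $\infty$. If $c_1\neq0$ it becomes a zero-free global section of $\E_{z+2d}$, and if $c_2\neq0$ it becomes one of $\E_{z-2d}$. Hence
\begin{equation}\label{class}
z+2\Z\not\subset\Theta\qquad\text{for every }z\in\C,
\end{equation}
and Theorem \ref{growth} applies with $t=z$. For large $r$, the estimates \eqref{ysmall}, \eqref{sigmabound}, \eqref{weights} and \eqref{inner} give
$$
\log M_n(r)\leq\begin{cases}Cr\log r-|n|,&n\leq-2,\\ Cr\log r-e^n/2,&n\geq-1.\end{cases}
$$
In the second line we have absorbed a term $O(nr+n^2)$ into $Cr\log r+e^n/5$. The indices $n\geq-1$ contribute $O(r^2\log^3r)$ to $\Phi(r)$, and the others contribute $O(r^3\log^3r)$. For polynomial $\sigma$ we can replace $r\log r$ by $r$ in the first line, and for $\sigma=0$ we have $M_n=0$ when $n\leq-2$. So $\Theta$ is discrete, and $p$, $q$, $\xi_1$, $\xi_2$ are meromorphic with the stated growth.

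It remains to derive the equation. The operator $D=\partial_z-\gamma\partial_s$ annihilates $y$, so $(a,b)\mapsto(Da,Db)$ preserves \eqref{relations}. It acts on the inner and outer vectors by
\begin{align*}
(a_0,a_1)&\mapsto(Da_0,\ Da_1-\tfrac\gamma2a_1),\\
(A,B)&\mapsto\left(DA+\tfrac\gamma2(\lambda+z)A,\ DB-\tfrac\gamma2(\lambda+z+1)B\right).
\end{align*}
Apply this to the rows of $Y$ and multiply on the right by $Y^{-1}$. By Cauchy's estimates the result is an entire function of $\lambda$, and by \eqref{expansion} it is a linear polynomial. With $J=\diag(1,-1)$ and $\mathcal M_0=\frac\gamma2\diag(z,-z-1)$, we find in the outer charts
\begin{equation}\label{lax}
DY+Y\left(\tfrac\gamma2\lambda J+\mathcal M_0\right)=\left(\tfrac\gamma2\lambda J+\mathcal M\right)Y,\qquad
\mathcal M=\mathcal M_0+\gamma\begin{pmatrix}0&-p\\q&0\end{pmatrix}.
\end{equation}
Letting $\lambda\to0$ in the inner charts gives $\xi'=\mathcal M\xi$, that is,
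\begin{equation}\label{xi}
\xi_1'=\tfrac\gamma2z\xi_1-\gamma p\xi_2,\qquad\xi_2'=\gamma q\xi_1-\tfrac\gamma2(z+1)\xi_2.
\end{equation}

Next, $y$ changes sign under $z\mapsto z\pm1$, and $(a,b)\mapsto(\lambda^{1/2}a,-i\lambda^{1/2}b)$ takes solutions of \eqref{relations} at $z$ to solutions at $z\pm1$. This defines maps $\mathcal T_\pm:\E_z\to\E_{z\pm1}$ over $\C$, given by
\begin{equation}\label{shift1}
\begin{gathered}
\mathcal T_\pm(a_0,a_1)=(\lambda a_1,a_0),\\
\mathcal T_+(A,B)=(\lambda A,-B),\qquad\mathcal T_-(A,B)=(A,-\lambda B).
\end{gathered}
\end{equation}
As before, $\mathcal L=(\mathcal T_+Y)\ov Y^{\,-1}$ is a polynomial in $\lambda$, and \eqref{expansion} shows that
$$
\mathcal L=\begin{pmatrix}\lambda+(Y_1-\ov Y_1)_{11}&-\ov p\\q&-1\end{pmatrix}.
$$
The columns of $\mathcal L(0)\ov Y(0)$ are $0$ and $\xi$. So $\xi$ spans the range of $\mathcal L(0)$ and $\ov\xi$ spans its kernel, which gives
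\begin{equation}\label{link}
\xi_1=\ov p\,\xi_2,\qquad\ov\xi_2=q\,\ov\xi_1.
\end{equation}
Since $\xi\neq0$, neither $\xi_1$ nor $\xi_2$ vanishes identically. Thus $\rho=\ov p=1/\un q$, and $f=f_\sigma$ satisfies
\begin{equation}\label{fformula}
f=\gamma p/\rho=\gamma\un\rho/\rho\not\equiv0,\qquad\ov f=\gamma q\rho.
\end{equation}
By \eqref{xi}, $\rho'/\rho=\gamma(z+\frac12)-f-\ov f$. Hence $f'/f=\un\rho'/\un\rho-\rho'/\rho=-\gamma+\ov f-\un f$, which is \eqref{main}.

If $f$ were rational, the expansion of $\ov f-\un f=\gamma+f'/f$ at infinity would have no term in $1/z$. Then $f(\infty)$ would be finite and non-zero, and so $\gamma=0$, a contradiction.
\end{proof}

\section{Solutions with prescribed initial data}

Adding a high power of $x$ to $\sigma$ changes the gluing problem appreciably only near one distant point of the $\lambda$-plane. This allows us to move one coefficient in \eqref{expansion} while hardly disturbing the earlier ones.

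\begin{lemma}\label{perturb}
Let $z\in\C$, $k\geq1$ and $E\in\{E_{12},E_{21}\}$. There is a sequence of pairs of polynomials $\sigma^{(m)}\in\B$ with the following property. Let $(\sigma,c)$ range over a compact subset of $\B\times\C$ on which $z\notin\Theta_\sigma$. Then $z\notin\Theta_{\sigma+c\sigma^{(m)}}$ for large $m$. Replacing $\sigma$ by $\sigma+c\sigma^{(m)}$ changes $\xi,Y_1,\ldots,Y_{k-1}$ by $o(1)$ and $Y_k$ by $cE+o(1)$, uniformly as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $E=E_{12}$ and $\sigma^{(m)}=(0,d_mx^m)$, where $d_m$ is a constant to be chosen. Let $\mathbf a$ and $\mathbf A=e^\theta\mathbf a$ be the columns formed by the functions $a$ and $A$ of the two rows of $Y$. In $S_1\cup S_2$ they are holomorphic, $\mathbf a$ is bounded for $u<1$, and $\mathbf A$ is bounded for $u>-1$. Put
\begin{align*}
\bn&=\mathbf A,&\nu&=d_mx^me^{-\lambda+Q_2}&&\text{for }u\geq0,\\
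\bn&=\mathbf a,&\nu&=d_mx^me^{-\lambda+Q_2+2\theta}=-\frac{d_mx^m}{2\omega y\lambda^{1/2}}&&\text{for }u<0,
\end{align*}
and let $\bn^\perp=(-n_2,n_1)$. The nilpotent matrix $\mathbf N=\nu\bn\bn^\perp$ is holomorphic in $S_1\cup S_2$. It equals $d_mx^me^{-\lambda+Q_2}YE_{12}Y^{-1}$, where $Y$ is written with outer vectors.

We first choose a path through the saddle point $s_m=\log|m\kappa|+i\phi$ of $x^me^{-\lambda}$. Let $\vartheta(t)=0$ if $\phi<\pi/2$, and $\vartheta(t)=\frac12\tanh t$ if $\phi=\pi/2$. Let $\Gamma$ be the curve, oriented by increasing $u$, which is given in $u\geq0$ by $s=s_m+\varsigma$ with $\varsigma=t-i\vartheta(t)$, and on which $\eta$ is constant in $u\leq0$. It lies in $|\eta|<3\pi/4$, and $\eta$ tends to a limit in $(-\pi/2,\pi/2)$ as $u\to+\infty$. For $u\geq0$ and $0\leq j\leq k$,
$$
\nu\lambda^j=\nu(s_m)(m\kappa)^j\exp\left\{m\kappa(1+\varsigma-e^\varsigma)+O(|t|\log m+t^2)\right\}.
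$$
The real part of $e^{i\phi}(1+\varsigma-e^\varsigma)$ is $(1+t-e^t)\cos\phi$ if $\phi<\pi/2$, and $\vartheta-e^t\sin\vartheta$ if $\phi=\pi/2$. In both cases it is at most $-c_0\min(t^2,1)\max(1,e^t)$ for some $c_0>0$. As $t\geq-\log|m\kappa|$, the integral of $|\nu\lambda^j/\nu(s_m)|$ over the part $|t|\geq1$ is exponentially small in $m$. So is the integral over the part $u<0$, where $|\nu|$ is at most $Ce^u$ times its value at $u=0$. Laplace's method on $|t|\leq1$ now gives
$$
\int_\Gamma\nu\lambda^j\,ds\sim\nu(s_m)(m\kappa)^j\left(\frac{2\pi}{m\kappa}\right)^{1/2},
$$
and the integral of the modulus has the same order of magnitude. We can therefore choose $d_m$ so that
\begin{equation}\label{moments}
\frac1{2\pi i}\int_\Gamma\nu\lambda^k\,ds\to1,\qquad\int_\Gamma|\nu\lambda^j\,ds|=O(m^{j-k})\quad(0\leq j\leq k).
\end{equation}

We now identify the strip $|\eta|<\pi$ with its image in the $\lambda$-plane, and solve a jump problem on $\Gamma$ by the method of \cite{iiks}. Since $\bn^\perp\bn=0$, Cauchy's estimates give $|\bn^\perp(\mu)\bn(\lambda)|\leq C|\lambda-\mu|/|\mu|$ in $|\eta|\leq7\pi/8$. By \eqref{moments} with $j=0$, the equation
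$$
\mathbf F(\lambda)=\bn(\lambda)+\frac c{2\pi i}\int_\Gamma\mathbf F(\mu)\frac{\bn^\perp(\mu)\bn(\lambda)}{\lambda-\mu}\,\nu(\mu)\,d\mu
$$
has for large $m$ a solution with $\mathbf F=\bn+o(1)$ uniformly on $\Gamma$. Put
\begin{equation}\label{Rdef}
R(\lambda)=I+\frac c{2\pi i}\int_\Gamma\frac{\mathbf F(\mu)\bn^\perp(\mu)\nu(\mu)}{\lambda-\mu}\,d\mu.
\end{equation}
By the integral equation, the density extends holomorphically to $|\eta|<7\pi/8$, where it is $O(|\nu|)$. The contour can thus be moved away from $\lambda$. Hence $R$ is bounded, and its limit at $0$ and its expansion at $\infty$ are obtained term by term from \eqref{Rdef}.

On both sides of $\Gamma$ we have $R\bn=\mathbf F$. So the boundary values $R^{(1)}$ from larger $\eta$ and $R^{(2)}$ from smaller $\eta$ satisfy $R^{(2)}=R^{(1)}(I+c\mathbf N)$. This relation continues $R^{(j)}$ to all of $S_j$. The behaviour at $0$ and $\infty$ is preserved, because in $S_1\cap S_2$, and between this strip and $\Gamma$, the matrix $\mathbf N$ is $O(|\lambda|^3)$ at $0$ and rapidly decreasing at $\infty$. For outer vectors,
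$$
R^{(2)}Y|_{S_2}=R^{(1)}Y|_{S_1}\left(I+(w_2+cd_mx^me^{-\lambda+Q_2})E_{12}\right),
$$
while the transition across $\eta=\pi$ is unchanged. Hence $RY$ is the matrix \eqref{expansion} for $\sigma+c\sigma^{(m)}$, and the new bundle is trivial.

By \eqref{moments}, $R(0)\to I$ and the coefficients of $\lambda^{-1},\ldots,\lambda^{1-k}$ in $R$ tend to zero. The coefficient of $\lambda^{-k}$ is $\frac c{2\pi i}\int_\Gamma\mathbf F\bn^\perp\nu\lambda^k\,ds$. It tends to $cE_{12}$, since $\bn\bn^\perp\to E_{12}$ at $\infty$ and any bounded part of the $\lambda$-plane contributes $O(m^{-k})$. All the estimates are uniform on the given compact set.

For $E=E_{21}$ take $\sigma^{(m)}=(d_mx^m,0)$ and use $\mathbf b$, $\Lambda\mathbf b$ and $Q_1$ in place of $\mathbf a$, $\mathbf A$ and $Q_2$. The column $\mathbf b$ is bounded for $u<1$ by the definition of $a^*$, and for $u<0$ we now have $\nu=d_mx^me^{\theta^-}\Lambda=d_mx^m/(2iy\lambda^{1/2})$. The same proof applies in the variable $-\lambda$, with a sign absorbed into $d_m$.
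\end{proof}

We can now prove our main result.

\begin{theorem}\label{jets}
Let $\alpha\beta\neq0$ and $N\geq1$, and let $c_k,\tilde c_k\in\C$ for $0\leq k<N$. Then \eqref{qcs} has a transcendental meromorphic solution $f$ in $\C$ such that $T(r,f)=O(r^3)$ and
$$
f^{(k)}(0)=c_k,\qquad f^{(k)}(1)=\tilde c_k\qquad(0\leq k<N).
$$
\end{theorem}

\begin{proof}
Call $z$ \emph{regular} for $\sigma$ if $z\notin\Theta_\sigma$ and $\xi_1\xi_2\neq0$. This is an open condition on $(z,\sigma)$. Fix a point $z_0$ that is regular for $\sigma=0$. By translation invariance and the reductions in Section \ref{construction}, it is enough to show that
$$
\mathcal J(\sigma)=\left(f_\sigma(z_0),\ov f_\sigma(z_0),f'_\sigma(z_0),\ov f{}'_\sigma(z_0),\ldots,\ov f{}^{(N-1)}_\sigma(z_0)\right)
$$
takes every value $t^*\in\C^{2N}$ at a polynomial $\sigma$ for which $z_0$ is regular.

The coefficient of $\lambda^{-k}$ in \eqref{lax} is
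\begin{equation}\label{recursion}
Y_k'=\tfrac\gamma2[J,Y_{k+1}]+\mathcal MY_k-Y_k\mathcal M_0-k\gamma Y_k.
\end{equation}
From \eqref{xi}, \eqref{fformula} and \eqref{recursion} it follows by induction that
\begin{equation}\label{triangular}
f^{(k-1)}=\gamma^k\rho^{-1}(Y_k)_{12}+\cdots,\qquad\ov f{}^{(k-1)}=-(-\gamma)^k\rho\,(Y_k)_{21}+\cdots,
\end{equation}
where the dots stand for polynomials in $z$, $\rho^{\pm1}$ and the entries of $Y_1,\ldots,Y_{k-1}$.

Let $P$ be the closed unit polydisc with centre $t^*$. We claim that for $0\leq n\leq2N$ there is a continuous map $t\mapsto\sigma(t)$ from $P$ to a finite-dimensional space of polynomial pairs in $\B$, such that $z_0$ is regular for every $\sigma(t)$ and
\begin{equation}\label{close}
\max_{t\in P}|\mathcal J_i(\sigma(t))-t_i|<1\qquad(1\leq i\leq n).
\end{equation}
For $n=0$ take $\sigma(t)=0$. Given the map for $n-1$, apply Lemma \ref{perturb} with $E=E_{12}$ if $n=2k-1$, and with $E=E_{21}$ if $n=2k$. Take $c=c(t)$ to be $t_n-\mathcal J_n(\sigma(t))$ divided by the coefficient of the corresponding entry of $Y_k$ in \eqref{triangular}. For large $m$ the point $z_0$ is regular for $\sigma(t)+c(t)\sigma^{(m)}$. The components $\mathcal J_i$ with $i<n$ change by $o(1)$, and $\mathcal J_n$ becomes $t_n+o(1)$, uniformly on $P$. This proves the claim.

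For $n=2N$, inequality \eqref{close} shows that $t\mapsto t^*+t-\mathcal J(\sigma(t))$ maps $P$ into itself. By Brouwer's theorem it has a fixed point, and there $\mathcal J(\sigma(t))=t^*$.
\end{proof}

\section{Value distribution of the generic solution}\label{generic}

We say that a property holds for \emph{generic} $\sigma$ if it holds outside a meagre subset of $\B$. By Baire's theorem, countably many such properties hold simultaneously on a dense set. Equation \eqref{main} expresses all integer shifts of $f$ rationally in terms of $f$, $\ov f$ and their derivatives. The first consequence of Theorem \ref{jets} is that generically there are no other relations.

\begin{corollary}\label{independent}
For generic $\sigma$, the functions $z$, $f_\sigma^{(k)}(z)$ and $f_\sigma^{(k)}(z+1)$, $k\geq0$, are algebraically independent over $\C$. In particular, $f_\sigma$ satisfies no algebraic differential equation.
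\end{corollary}

\begin{proof}
Treat $f$ and $\ov f$ as independent differential indeterminates. Let $\mathcal W_n$ be the Wronskian of all monomials of degree at most $n$ in $z$, $f^{(k)}$ and $\ov f{}^{(k)}$, $k\leq n$. It is a non-zero differential polynomial, because the monomials are linearly independent over $\C$. It does not contain $z$ explicitly, because translation of $z$ acts unipotently on their span.

Let $z_0$ be as in the proof of Theorem \ref{jets}. By that proof, the open set of $\sigma$ for which $z_0$ is regular and $\mathcal W_n(z_0)\neq0$ is non-empty. On any complex line through a point of this set its complement is countable, by Theorem \ref{growth} and the identity theorem. So the set is dense. Now take the intersection over $n$.
\end{proof}

The simplest confined singularity pattern of \eqref{main} consists of a zero, two poles and a zero \cite{hk17,stokes}. For the generic solution no other pattern occurs.

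\begin{theorem}\label{strings}
For generic $\sigma$, the sets $\{\zeta-1,\zeta,\zeta+1,\zeta+2\}$, $\zeta\in\Theta_\sigma$, are pairwise disjoint. The function $f_\sigma$ has simple zeros at $\zeta-1$ and $\zeta+2$, simple poles with residues $1$ and $-1$ at $\zeta$ and $\zeta+1$, and no other zeros or poles.
\end{theorem}

\begin{proof}
In the open set $\{(z,\sigma):z\notin\Theta_\sigma\}$ consider the four subsets
\begin{equation}\label{bad}
\begin{gathered}
\{p=(Y_2)_{12}=0\},\qquad\{q=(Y_2)_{21}=0\},\\
\{p=q=0\},\qquad\{q=\xi_1=0,\ p\neq0\}.
\end{gathered}
\end{equation}
By Lemma \ref{perturb} and Cauchy's estimate in $c$, the derivative of $(\xi,Y_1,\ldots,Y_k)$ in the direction $\sigma^{(m)}$ tends to $(0,\ldots,0,E)$. On the fourth set we also have $\xi_1'=-\gamma p\xi_2\neq0$. So in each case the two defining functions have independent differentials, and the set is a submanifold of codimension two. Its projection to $\B$ is a Fredholm map of negative index, whose image is meagre by the Sard--Smale theorem \cite{smale}. Fix $\sigma$ outside the four images. At a zero of $p$ outside $\Theta$, equation \eqref{recursion} gives $p'=\gamma(Y_2)_{12}\neq0$. Similarly, the zeros of $q$ outside $\Theta$ are simple.

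For $z\notin\Theta$ we claim that
\begin{equation}\label{criteria}
\begin{aligned}
z+2\in\Theta&\iff q(z)=0,&\qquad z+1\in\Theta&\iff\xi_2(z)=0,\\
z-2\in\Theta&\iff p(z)=0,&z-1\in\Theta&\iff\xi_1(z)=0.
\end{aligned}
\end{equation}
By \eqref{shift2}, global sections of $\E_{z+2}$ vanishing at $\infty$ correspond to global sections of $\E_z$ with $A=O(\lambda^{-2})$. By \eqref{shift1}, those of $\E_{z+1}$ correspond under $\mathcal T_-$ to global sections of $\E_z$ with $A=O(\lambda^{-1})$ and $a_0(0)=0$. In both cases the section is a multiple of the second row of $Y$. This gives the first line of \eqref{criteria}, and the first row of $Y$ gives the second.

Suppose that $z\notin\Theta$ and $z+2\in\Theta$. Then $q=0$ and $(Y_2)_{21}\neq0$, so the second row of $Y$ becomes a zero-free section of $\E_{z+4}$, and $z+4\notin\Theta$. In the same way, $z\notin\Theta$ and $z-2\in\Theta$ imply $z-4\notin\Theta$. In view of \eqref{class}, no two points of $\Theta$ differ by $2$. If $\zeta-3$ and $\zeta$ were both in $\Theta$, then $q=\xi_1=0$ at $\zeta-2$, which is excluded by \eqref{bad}. Suppose finally that $\zeta,\zeta+1\in\Theta$. Then $\zeta-2,\zeta-1\notin\Theta$, and $q$ has a simple zero at $\zeta-2$. By \eqref{link}, $\xi_2$ has a simple zero at $\zeta-1$. Hence $q(\zeta-1)\neq0$ by \eqref{xi}, which contradicts \eqref{criteria}. This proves the disjointness.

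Since $p(z)q(z-2)=1$, the function $p$ has simple poles on $\Theta$, simple zeros on $\Theta+2$, and no other zeros or poles. The zeros and poles of $f_\sigma=\gamma p/\ov p$ are therefore as stated. The residues follow from $\ov f-\un f=\gamma+f'/f$ at $\zeta-1$ and $\zeta+2$.
\end{proof}

It remains to show that the zeros and poles are numerous.

\begin{theorem}\label{value}
For generic $\sigma$, the solution $f=f_\sigma$ has lower order at least two, and
$$
\ov N\left(r,\frac1f\right)=T(r,f)+S(r,f),\qquad\ov N(r,f)=T(r,f)+S(r,f).
$$
\end{theorem}

\begin{proof}
Let $\sigma$ satisfy the conclusions of Corollary \ref{independent} and Theorem \ref{strings}, and let $n(R)=O(R^{3+\varepsilon})$ be the number of points of $\Theta$ in $|z|<R$. We will show that for every $\varepsilon>0$ and all large $R$,
\begin{equation}\label{two}
\iint_{|z|<R}\big|\log|f|\big|\,dA\leq R^{3+\varepsilon},\qquad n(R)\geq R^{2-\varepsilon}.
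\end{equation}
The second inequality gives the lower order. The first, applied on dyadic annuli, gives $m(r,f)+m(r,1/f)\leq r^{3/2}$ outside a set of finite logarithmic measure. As all zeros and poles are simple, the theorem then follows. In proving \eqref{two} we may translate $f$ so that $f(0)\neq0,\infty$.

Let $\tau$ be the Weierstrass product over $\Theta$ with primary factors of genus three. By Theorem \ref{strings} and Hadamard's theorem,
$$
f=e^{P_0(z)}\frac{\tau(z+1)\tau(z-2)}{\tau(z)\tau(z-1)}=h(z)+\frac{\tau'(z)}{\tau(z)}-\frac{\tau'(z-1)}{\tau(z-1)},
$$
where $P_0$ is a polynomial and $h$ is entire. Equation \eqref{main} gives $\ov h-\un h=P_0'+\gamma$. Hence $h=P_1+\varpi$, where $P_1$ is a polynomial and $\varpi$ is entire with period $2$. Put
$$
e_\zeta(z)=\frac{-1}{(z-\zeta)(z-\zeta-1)},\qquad\Sigma=\sum_{|\zeta|<2R}e_\zeta,\qquad\Pi=\prod_{|\zeta|<2R}(1+2e_\zeta),
$$
where $\zeta\in\Theta$. The zeros of $1+2e_\zeta$ are $\zeta-1$ and $\zeta+2$. If we write $\tau=e^{G_0}\prod_{|\zeta|<2R}(z-\zeta)$, then for $|z|\leq3R/2$,
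$$
|G_0''|\leq C\sum_{|\zeta|<2R}\frac R{|\zeta|^3}+C\sum_{|\zeta|\geq2R}\frac{R^2}{|\zeta|^4}=O(R^{1+\varepsilon}).
$$
It follows that in $|z|<R$,
\begin{equation}\label{local}
f=e^G\Pi=\varpi+H+\Sigma,\qquad\ov H-\un H=G'+\gamma,
\end{equation}
where $G=P_0+O(R^{1+\varepsilon})$ and $H=P_1+O(R^{1+\varepsilon})$ are holomorphic. Moreover,
\begin{equation}\label{mean}
\iint_{|z|<R}\sum_{|\zeta|<2R}\Big(|e_\zeta|+\big|\log|1+2e_\zeta|\big|\Big)dA\leq Cn(2R)\log R.
\end{equation}

By \eqref{local}, \eqref{mean} and the concavity of the logarithm, the means of $\big|\log|f|-\re P_0\big|$ and $\big|\log^+|f|-\log^+|\varpi|\big|$ over $|z|<R$ are $O(R^{1+\varepsilon})$ and $O(\log R)$ respectively. Suppose that $P_0$ has leading term $cz^d$ with $d\geq2$. Then $R^{-d}\log^+|\varpi(Rz)|\to(\re cz^d)^+$ in $L^1$ on the unit disc. The left side has period $2/R$, so the limit is independent of $\re z$, which is false. Hence $\deg P_0\leq1$, and the first inequality in \eqref{two} follows.

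Suppose that the second inequality fails. Then $n(2R)\leq R^{2-4\delta}$ for some $\delta\in(0,1/4)$ and a sequence $R\to\infty$. Put $r=R^{1-\delta}$, so that the right side of \eqref{mean} is $o(r^2)$. Splitting the sum at $|\zeta|=R^{2/3}$ gives $\sum_{|\zeta|<2R}|\zeta|^{-2}=O(R^{2/3+\varepsilon})$, and so
\begin{equation}\label{origin}
\re G(0)=o(r),\qquad H(0)=o(r).
\end{equation}
On $|z|<2r$ the functions $G$ and $H$ agree, up to $O(1/R)$, with their Taylor polynomials of some degree independent of $R$. We may therefore use the fact that, for polynomials of bounded degree in $z/r$, all norms are equivalent and convergence in measure on any disc implies uniform convergence. Here and below, convergence in measure refers to the variable $z/r$ in the unit disc. By \eqref{mean}, $\Sigma\to0$ and $\Pi\to1$ in measure, and the same holds for their shifts by $\pm1$. Also, the means of $(\re G)^+$ and $\log^+|\varpi|$ over $|z|<r$ differ by $O(\log R)$.

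Assume first that $\varpi$ is constant. By \eqref{origin} and the mean value property, $\re G=o(r)$ on $|z|<r$, and so $G'=o(1)$. Then $\ov H-\un H=\gamma+o(1)$, which implies $H'=\gamma/2+o(1)$. By \eqref{origin}, $f=\gamma z/2+o(r)$ in measure. Therefore $\re G(rz)-\log|\gamma r/2|\to\log|z|$ in measure on the unit disc. This is impossible, since $\log|z|$ is not a harmonic polynomial.

Assume now that $\varpi$ is not constant. Being periodic, it satisfies $T(t,\varpi)\geq ct$ for large $t$, where $c$ denotes various positive constants. So the mean of $(\re G)^+$ is at least $cr$. Divide $\re G$ by its supremum norm on $|z|<r$ and pass to a subsequence. By \eqref{origin} the limit is a non-zero harmonic polynomial in $z/r$ vanishing at the origin, and so it takes both signs. Thus there are discs $\Delta_\pm$ of radius $cr$ in $|z|<r$ on which $\pm\re G\geq cr$. Put
$$
g=\ov f-\un f=\gamma+f'/f=G'+\gamma+\ov\Sigma-\un\Sigma.
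$$
On $\Delta_-$ the first expression tends to zero in measure. Hence $G'\to-\gamma$ uniformly, and $g\to0$ in measure on the whole disc. On $\Delta_+$ we have $g=e^G(e^{-\gamma}-e^\gamma+o(1))$ in measure, which forces $e^{2\gamma}=1$. Consequently
\begin{equation}\label{iterate}
g(z)=f(z-1)\left(\exp\int_{z-1}^{z+1}g(t)\,dt-1\right)
\end{equation}
on every horizontal line that avoids $\Theta$. Now
$$
\log|\Pi(z)|\leq\sum_{|\zeta|<2R}\log\left(1+\frac2{|\im z-\im\zeta|^2}\right),
$$
and the integral of the right side with respect to $\im z$ is $O(n(2R))=o(r^2)$. So $|f|\leq e^{-cr}$ on all horizontal chords of $\Delta_-$, apart from a set of heights of measure $o(r)$. Shorten such a chord by $1$ at each end. Then $|g|\leq2e^{-cr}$ on it, and by \eqref{iterate} each further shortening multiplies the bound for $|g|$ by $4e^{-cr}$. Hence $|g|\leq e^{-cr^2}$ on a set of area at least $cr^2$ in $|z|<r$. If $g\not\equiv0$, the first main theorem gives $T(r,g)\geq cr^2$. But the lemma on the logarithmic derivative gives $T(r,g)=O((1+n(2R))\log R)=o(r^2)$. Thus $f'+\gamma f\equiv0$, contrary to Corollary~\ref{independent}.
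\end{proof}

Theorem \ref{value} provides the solutions whose existence is assumed in \cite[Theorem 1.2]{hk17}. Value distribution therefore characterises the delay Painlev\'e equation within its class.

\begin{corollary}\label{iff}
Let $\alpha(z)$ and $\beta(z)\not\equiv0$ be rational functions. Then the following conditions on equation \eqref{qcs} are equivalent.
\begin{enumerate}
\item[(i)] It has a transcendental meromorphic solution of hyper-order less than one such that $\ov N(r,1/f)\geq(\frac34+\varepsilon)T(r,f)+S(r,f)$ for some $\varepsilon>0$.
\item[(ii)] The coefficients $\alpha$ and $\beta$ are constant.
\item[(iii)] It has a transcendental meromorphic solution of order at most three such that $\ov N(r,1/f)=T(r,f)+S(r,f)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication from (i) to (ii) is \cite[Theorem 1.2]{hk17}, and (iii) clearly implies (i). Assume (ii). If $\alpha\neq0$, then (iii) follows from Theorems \ref{exist} and \ref{value}. If $\alpha=0$, it is satisfied by the one-soliton solution
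$$
f(z)=\frac\beta{2\sinh1}\,\frac{(1+e^{z+1})(1+e^{z-2})}{(1+e^z)(1+e^{z-1})},
$$
as a direct substitution shows.
\end{proof}

The same construction solves a second equation that has a continuum limit to the first Painlev\'e equation.

\begin{example}\rm
Let $w=C\xi_1\xi_2$, where $C\neq0$ is a constant. By \eqref{xi} and \eqref{fformula} we have $w'/w=\ov f-f-\gamma/2$. So $w\un w$ and $f$ have the same logarithmic derivative, and we can choose $C$ so that $f=w\un w$. Then $w$ is a transcendental meromorphic solution of
$$
w'+\tfrac\gamma2w=w^2(\ov w-\un w),
$$
and its order is at most three. Up to scaling, this is the constant coefficient case of the equation singled out in \cite[Theorem 1.3]{hk17}.
\end{example}

We have not treated the case of that equation with non-constant coefficients, nor the delay Painlev\'e equations of \cite{grm}. The exact order of the generic solution of \eqref{qcs}, which lies in $[2,3]$ by Theorems \ref{exist} and \ref{value}, also remains to be determined.

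\end{document}
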